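\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Twisted Alexander polynomials of symmetric unions]{A short proof of the twisted Alexander polynomial formula for even symmetric unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Kitano and Nozaki expressed twisted Alexander polynomials of an even symmetric union in terms of those of its partial knot.
We give a short proof of their formula.
Each twist region changes two relators by commutators which have the same Fox derivatives, and the formula then reduces to one identity between $2\times 2$ block matrices.
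A variant of the argument gives a twisted version of the formula of Kitano and Nakae for extended symmetric unions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

For a knot $K\subset S^3$, put $G(K)=\pi_1(S^3\setminus K)$ and denote the genus by $g(K)$.
Simon asked whether an epimorphism $G(K)\twoheadrightarrow G(K')$ forces $g(K)\geq g(K')$ \cite[Problem~1.12(B)]{Kir97}; see \cite{San26} for recent work on the general question.
Boileau, Kitano and Nozaki~\cite{BKN} answered it for the following construction of Kinoshita and Terasaka~\cite{KiTe57} and Lamm~\cite{Lam00}.

\begin{definition}
\label{def:union}
Take an oriented diagram $D$ of a knot $K_D$, drawn to the left of a vertical axis.
Reflecting it in the axis and reversing its orientation gives a diagram $-D^\ast$.
Choose disjoint balls $B_0,\dots,B_k$, symmetric about the axis, each meeting $D\cup(-D^\ast)$ in two vertical strands.
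Substitute two horizontal strands for those in $B_0$, and for $l=1,\dots,k$ give the two strands in $B_l$ some number $m_l\in\Z$ of full twists.
The resulting oriented knot $K$ is an \emph{even symmetric union} with \emph{partial knot} $K_D$.
\end{definition}

Eisermann found an epimorphism $\varphi_D\colon G(K)\twoheadrightarrow G(K_D)$ (see \cite[Theorem~3.3]{Lam00}).
On Wirtinger generators, it sends an arc of $D$ and its mirror image to that arc of $D$, and it sends all arcs in $B_l$ to the arc of $D$ passing through $B_l$.
Fix a positive meridian $\mu_D\in G(K_D)$ and a field $\F$, and write $\doteq$ when two expressions agree up to a unit of $\F[t^{\pm1}]$.
The purpose of this note is to reprove the main theorem of \cite{BKN}.

\begin{theorem}[{\cite[Theorem~1.6]{BKN}}]
\label{thm:main}
If $K$ is an even symmetric union with partial knot $K_D$, then every representation $\rho\colon G(K_D)\to\GL(d,\F)$ satisfies
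\[
\Delta_{K,\rho\circ\varphi_D}(t)\doteq\Delta_{K_D,\rho}(t)^2\det(\rho(\mu_D)t-I_d).
\]
Consequently, $\deg\Delta_{K,\rho\circ\varphi_D}(t)=2\deg\Delta_{K_D,\rho}(t)+d$.
\end{theorem}

For the trivial representation, this is the formula $\Delta_K(t)\doteq\Delta_{K_D}(t)^2$ of \cite[Theorem~2]{KiTe57} and \cite[Theorem~2.4]{Lam00}.
General representations lead to a genus bound.

\begin{corollary}[{\cite[Corollary~1.8]{BKN}}]
\label{cor:genus}
In the situation of Theorem~\ref{thm:main}, $g(K)\geq 2g(K_D)$.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite[Section~3]{BKN}.
It keeps a generator for every arc in the twist regions, so each region contributes a banded matrix whose size grows with $|m_l|$.
These matrices are cleared by successive sweeps of elementary operations, first for one region with $m_1\geq0$.
The computation is then adapted to negative twists and to several regions, and a further computation identifies the two resulting factors.

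We also use Wirtinger presentations and Fox calculus, but we dispose of the twist regions before differentiating.
A twist region conjugates the meridians of its two strands by \emph{the same element}, and $\varphi_D$ kills this element.
It follows that the twisted Alexander matrix of $K$ has the shape
\[
\begin{pmatrix}A+E&-E\\E&A-E\end{pmatrix},
\]
where $A$ is the matrix of $K_D$ itself.
The number, sizes and signs of the twists enter only through $E$, and the determinant is $(\det A)^2$ whatever $E$ is.

Two of the ingredients are old.
That a full twist acts by conjugation is part of Artin's description of braids as automorphisms of free groups~\cite{Art47}.
Adding and subtracting mirror rows and columns is used for untwisted matrices in \cite[Lemma~2.1]{KiNa26}, following \cite[Theorem~2.3]{Lam00}, and it is one of the steps in \cite{BKN}.
Our contribution is a presentation for which no other matrix operation is needed.

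Kitano and Nakae~\cite{KiNa25,KiNa26} allowed more general tangles in place of the twists and computed the classical Alexander polynomial.
They remark in \cite[Section~1]{KiNa26} that a twisted version may be difficult to prove.
We obtain one in Section~\ref{sec:extended}, which is not used in the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted Alexander polynomials}
\label{sec:TAP}

We fix conventions and state the two standard facts that we need.

Cut an oriented diagram of a knot $J$ at its undercrossings and at finitely many other points, and call all these points \emph{vertices}.
The Wirtinger presentation of $G(J)$ has a generator for each piece and a relator $uxu^{-1}y^{-1}$ for each vertex.
Here $x$ is the incoming piece and $y$ the outgoing one, while $u$ is the overpassing generator or its inverse at a crossing, and $u=1$ otherwise.
Any one of the relators follows from the others \cite[Chapter~3]{BZH14}.
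(The additional vertices do not affect this, as each may be viewed as the crossing of a small kink.)

Now let $\ang{y_0,\dots,y_N\mid s_1,\dots,s_N}$ be any presentation of $G(J)$ whose generators are positive meridians, and let $\rho\colon G(J)\to\GL(d,\F)$ be a representation.
The assignment $\Phi(y_j)=\rho(y_j)t$ extends to a ring homomorphism $\Phi$ on the integral group ring of the free group on the $y_j$.
The \emph{twisted Alexander polynomial} is
\begin{equation}
\label{eq:wada}
\Delta_{J,\rho}(t)=\frac{\det\bigl(\Phi(\partial s_i/\partial y_j)\bigr)_{1\leq i,j\leq N}}{\det(\rho(y_0)t-I_d)},
\end{equation}
where $\partial/\partial y_j$ is the Fox derivative.
Wada~\cite{Wad94} proved that, up to a unit of $\F[t^{\pm1}]$, it depends neither on the presentation nor on the omitted generator $y_0$.
We refer to the square matrix in \eqref{eq:wada} as the \emph{matrix of the presentation}.
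The degree of a Laurent polynomial is its highest exponent minus its lowest, with $\deg 0=-\infty$, and $\deg(f/g)=\deg f-\deg g$.

For a word $v$, let $\nabla v$ be the block row $\bigl(\Phi(\partial v/\partial y_j)\bigr)_{1\leq j\leq N}$.
The rules of Fox calculus read
\[
\nabla(uv)=\nabla u+\Phi(u)\nabla v,\qquad \nabla(v^{-1})=-\Phi(v)^{-1}\nabla v.
\]
Put $[w,v]=wvw^{-1}v^{-1}$.
If $\Phi(w)=I_d$, these rules give, for every word $v$,
\begin{equation}
\label{eq:fox}
\nabla(wv)=\nabla w+\nabla v,\qquad \nabla[w,v]=(I_d-\Phi(v))\nabla w.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Give $D$ one additional vertex in each of $B_0,\dots,B_k$.
Starting from the vertex in $B_0$ and following the orientation, name the pieces $x_0,\dots,x_n$.
Let $p_i$ be the vertex between $x_{i-1}$ and $x_i$, and let $r_i$ be its relator.
Discarding the relator of the vertex in $B_0$, we have
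\[
G(K_D)=\ang{x_0,\dots,x_n\mid r_1,\dots,r_n}.
\]
Let $A$ be the matrix of this presentation for $\rho$, with $x_0$ omitted, and let $A_i$ be its $i$th block row.
Write $x_j^\ast$ for the mirror image of the piece $x_j$.
For a word $v$ in $x_0,\dots,x_n$, write $v^\ast$ for the same word in $x_0^\ast,\dots,x_n^\ast$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the following presentation, which is verified below.

\begin{claim}
\label{claim:pres}
The group $G(K)$ is presented by the positive meridians $x_0=x_0^\ast$, $x_1,\dots,x_n$, $x_1^\ast,\dots,x_n^\ast$ and the $2n$ relators
\[
[w_i,x_{i-1}]\,r_i,\qquad [w_i,x_{i-1}^\ast]\,r_i^\ast\qquad(1\leq i\leq n),
\]
where $w_i$ is an integer power of $x_{i-1}^{\eps}(x_{i-1}^\ast)^{-\eps}$ for some $\eps=\eps_i\in\{\pm1\}$.
\end{claim}

We compute the matrix of this presentation for $\rho\circ\varphi_D$, again omitting $x_0$, and we split each row into its unstarred and starred halves.
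We have $\Phi(x_j)=\Phi(x_j^\ast)=\rho(x_j)t$.
Hence, for every word $v$ in $x_0,\dots,x_n$, there is a half row $v'$ such that
\[
\nabla v=(v',0),\qquad \nabla v^\ast=(0,v'),\qquad \nabla\bigl(v(v^\ast)^{-1}\bigr)=(v',-v').
\]
For $v=r_i$, this half row is $A_i$.
Since $w_i$ is a power of a word $v(v^\ast)^{-1}$, we have $\Phi(w_i)=I_d$, and the two halves of $\nabla w_i$ are negatives of each other.
Thus \eqref{eq:fox} gives
\[
\nabla[w_i,x_{i-1}]=\nabla[w_i,x_{i-1}^\ast]=(I_d-\rho(x_{i-1})t)\nabla w_i=(E_i,-E_i)
\]
for some half row $E_i$.
By \eqref{eq:fox} again, the two relators of index $i$ have the rows $(A_i+E_i,\,-E_i)$ and $(E_i,\,A_i-E_i)$.
So if $E$ has the block rows $E_i$, the matrix of the presentation is the middle factor in
\[
\begin{pmatrix}I&0\\-I&I\end{pmatrix}
\begin{pmatrix}A+E&-E\\E&A-E\end{pmatrix}
\begin{pmatrix}I&0\\I&I\end{pmatrix}
=
\begin{pmatrix}A&-E\\0&A\end{pmatrix},
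\]
and its determinant is $(\det A)^2$.
As $x_0$ is conjugate to $\mu_D$, the denominator in \eqref{eq:wada} is $\delta=\det(\rho(\mu_D)t-I_d)$ for both knots.
Therefore
\[
\Delta_{K,\rho\circ\varphi_D}(t)\doteq(\det A)^2/\delta\doteq\Delta_{K_D,\rho}(t)^2\,\delta.
\]
Finally, $\deg\delta=d$ because $\rho(\mu_D)$ is invertible, and the degree formula follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:pres}]
Take the Wirtinger presentation of $K$ with additional vertices at the four ends of each twist region and at the middle of the two strands in $B_0$.
The last two vertices give $x_0=x_0^\ast$ and $x_n=x_n^\ast$.
We use the former relation to identify two generators, and we discard the latter as the redundant one.

Suppose that $p_i$ is a crossing of $D$.
For a base point above the axis, the reflection carries each loop $x_j$ to the loop $x_j^\ast$, since reflecting and reversing the orientation each change the sign of a meridian.
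So this crossing and its mirror image give $r_i$ and $r_i^\ast$, and we take $w_i=1$.

Suppose that $p_i$ lies in $B_l$, so that $r_i=x_{i-1}x_i^{-1}$.
At each level of the twist region away from the crossings, let $a$ and $b$ be the meridians of the left and right strands, both directed to pass underneath from left to right.
The strands are oppositely oriented, so for some $\eps=\pm1$ the pair $(a,b)$ is $(x_{i-1}^\eps,(x_{i-1}^\ast)^{-\eps})$ at one end and $(x_i^\eps,(x_i^\ast)^{-\eps})$ at the other.
The relation at a crossing expresses the next pair in terms of the previous one by the substitution
\[
(a,b)\longmapsto(aba^{-1},a)
\]
or by its inverse, according to the sense of twisting.
This substitution preserves $ab$, and its square conjugates both $a$ and $b$ by $ab$.
Eliminating the generators inside the region therefore leaves the two relations
\[
x_i=w_ix_{i-1}w_i^{-1},\qquad x_i^\ast=w_ix_{i-1}^\ast w_i^{-1},
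\]
where $w_i=\bigl(x_{i-1}^\eps(x_{i-1}^\ast)^{-\eps}\bigr)^{\pm m_l}$.
These are the asserted relators.
\end{proof}

For completeness, we recall how the genus bound is deduced in \cite{BKN}.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
For a non-trivial knot $J$ and a representation $\rho\colon G(J)\to\GL(d,\C)$, one has $\deg\Delta_{J,\rho}(t)\leq d(2g(J)-1)$ by \cite[Theorem~1.1]{FrKi06}, and equality holds for some $d$ and $\rho$ by \cite[Theorem~1.2]{FrVi15}.
We may suppose that $K_D$ is non-trivial; then so is $K$, because $\varphi_D$ is onto.
Choose $\rho$ giving equality for $K_D$.
Theorem~\ref{thm:main} yields $d(2g(K)-1)\geq 2d(2g(K_D)-1)+d$, which is the required inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extended symmetric unions}
\label{sec:extended}

In Definition~\ref{def:union}, replace the twists in $B_l$ ($1\leq l\leq k$) by any two-string tangle $T_l$ in which one string joins the two left ends and the other joins the two right ends.
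The resulting knot $K$ is an \emph{extended symmetric union} \cite{KiNa25,KiNa26}, and the same rule as before defines $\varphi_D$.
Let $N(T_l)$ be the knot obtained from $T_l$ by joining its two top ends and joining its two bottom ends.
The next result is a twisted version of \cite[Theorem~1.1(1)]{KiNa26}.
In its statement, the classical Alexander polynomial $\Delta_{N(T_l)}$ is evaluated at a matrix.

\begin{theorem}
\label{thm:extended}
For an extended symmetric union $K$ and a representation $\rho\colon G(K_D)\to\GL(d,\F)$,
\[
\Delta_{K,\rho\circ\varphi_D}(t)\doteq\Delta_{K_D,\rho}(t)^2\det(\rho(\mu_D)t-I_d)\prod_{l=1}^k\det\Delta_{N(T_l)}\bigl(\rho(\mu_D)t\bigr).
\]
\end{theorem}

\begin{proof}
Start from the Wirtinger presentation in the proof of Claim~\ref{claim:pres}, treat $B_0$ as we did there, and keep the generators inside the tangles.
If $p_i\in B_l$, then $T_l$ contributes inner generators $z_1,\dots,z_q$ and $q+2$ relators in these and $x_{i-1},x_{i-1}^\ast,x_i,x_i^\ast$.
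The map $\Phi$ sends all these generators to one matrix $X$, which is conjugate to $\rho(\mu_D)t$.

Recording the pieces crossed by a loop, with signs, defines a homomorphism from the fundamental group of the plane minus the vertices to the free group on the pieces.
A small circle about a vertex reads its relator, up to conjugation and inversion, while a circle about $T_l$ reads
\[
s_i=x_{i-1}^\eps(x_{i-1}^\ast)^{-\eps}\bigl(x_i^\eps(x_i^\ast)^{-\eps}\bigr)^{-1}
\]
with $\eps=\pm1$.
Hence $s_i$ is a product of conjugates of the $q+2$ relators or their inverses, each occurring once, and we may exchange one of these relators for $s_i$.

Group the columns into unstarred, starred and inner ones, omitting $x_0$.
Then $\nabla s_i=U\cdot(A_i,-A_i,0)$, where $U=I_d$ if $\eps=1$ and $U=-X^{-1}$ if $\eps=-1$.
We cancel $U$, whose determinant is a unit.
When $p_i$ is a crossing of $D$, we replace the row $\nabla r_i^\ast$ by $\nabla r_i-\nabla r_i^\ast=(A_i,-A_i,0)$.
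Now $n$ of the block rows form $(A,-A,0)$, and adding each starred column to its unstarred partner turns them into $(0,-A,0)$.
So the determinant of the presentation is $\det A\det C$ up to a unit, where $C$ is the Fox matrix of the remaining relators with their stars erased.

With the stars erased, the $q+1$ remaining relators of $T_l$ give a Wirtinger presentation of $N(T_l)$ on the generators $x_{i-1},x_i,z_1,\dots,z_q$.
Each row of its classical Alexander matrix sums to zero.
That matrix therefore factors as $V(t)\cdot(-\mathbf 1\mid I_{q+1})$, where $\mathbf 1$ is a column of ones and $V(t)$ is obtained by deleting the column of $x_{i-1}$.
Here $\det V(t)$ is $\Delta_{N(T_l)}(t)$ up to sign and a power of $t$.
Substituting $X$ for $t$, we see that the rows of $C$ coming from $T_l$ are $V(X)$ times the rows of the words
\[
x_ix_{i-1}^{-1},\quad z_1x_{i-1}^{-1},\quad\dots,\quad z_qx_{i-1}^{-1}.
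\]
The blocks of $V(X)$ commute, so $\det V(X)\doteq\det\Delta_{N(T_l)}(X)$.
Once the factor $V(X)$ is removed for every $l$, each inner column has a single non-zero block, equal to $I_d$.
Deleting these columns and the corresponding rows leaves $A$, up to the signs of some rows.
Thus
\[
\det C\doteq\det A\prod_{l=1}^k\det\Delta_{N(T_l)}\bigl(\rho(\mu_D)t\bigr),
\]
and the theorem follows from \eqref{eq:wada}.
\end{proof}

\end{document}
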